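\documentclass[times,10pt]{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Every digit counts twice: Phase retrieval at the topological limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many intensity measurements does it take to determine every vector in $\C^M$ up to a global phase?
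It is known that $4M-4$ suffice, and that topology rules out fewer than $4M-2\alpha-2$, where $\alpha$ is the number of $1$'s in the binary expansion of $M-1$.
Since the lower bound makes no use of the fact that the measurements have rank one, it has been unclear whether the term $2\alpha$ really belongs to phase retrieval.
We prove that it does.
For every $\alpha\geq2$, there are infinitely many corresponding dimensions $M$ in which $4M-2\alpha+3$ vectors give injective intensity measurements.
When $\alpha\equiv3\bmod4$, we determine the optimal number in these dimensions to within one.
The proof uses the Adams spectral sequence to remove a topological obstruction, and then converts the resulting continuous map into measurement vectors by having the measurement equations carry out a computation.
\end{abstract}

\begin{keyword}
phase retrieval \sep pure-state tomography \sep complex projective space \sep Euler class
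\end{keyword}

\maketitle

\section{Introduction}

Many detectors record the strength of a wave but not its phase.
In finite dimensions, one models such a detector by vectors $\varphi_1,\ldots,\varphi_N\in\C^M$, and a signal $x$ is seen only through its \textit{intensity measurements} $|\langle x,\varphi_i\rangle|^2$.
These are called \textit{injective} if they determine every $x$ up to a scalar of modulus one.
The same requirement appears in quantum mechanics, where it says that a rank-one measurement identifies every pure state.
Following Balan, Casazza and Edidin~\cite{BCE}, Bandeira, Cahill, Mixon and Nelson~\cite{BCMN} singled out the basic question:

\begin{problem}
\label{prob.main}
Determine the least number $N^*(M)$ of vectors in $\C^M$ whose intensity measurements are injective.
\end{problem}

They conjectured that $N^*(M)=4M-4$.
This many vectors do suffice~\cite{BH,CEHV}, and they are necessary when $M-1$ is a power of two~\cite{CEHV}.
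However, Vinzant~\cite{Vinzant} found $11$ injective vectors in $\C^4$, a number recently shown to be optimal by Huang and Kim~\cite{HK}, and M.~Kim~\cite{Kim} found $19$ in $\C^6$.
Each of these examples saves one measurement.
Such ensembles are rare in high dimensions: Li~\cite{Li} proved that $4M-5$ Gaussian vectors are injective with probability $O(1/M)$.

The best general lower bound comes from topology.
Heinosaari, Mazzarella and Wolf~\cite{HMW} observed that injective measurements embed $\CP^{M-1}$ in Euclidean space, and they applied the nonembedding theorems of Mayer~\cite{Mayer}.
Let $\alpha(n)$ denote the number of $1$'s in the binary expansion of $n$.
In the form given by Wang and Xu~\cite[Section~5]{WX}, the result for $M>4$ is
\begin{equation}
\label{eq.lower}
N^*(M)\geq 4M-2\alpha(M-1)-
\left\{\begin{array}{ll}
0&\mbox{if $M$ is odd and }\alpha(M-1)\equiv3\bmod4\\
1&\mbox{if $M$ is odd and }\alpha(M-1)\equiv2\bmod4\\
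2&\mbox{otherwise.}
\end{array}\right.
\end{equation}
There were reasons to doubt this bound, and the authors of~\cite{BCMN} suspected that its $\alpha$ term reflects only the method of proof.
Indeed, \eqref{eq.lower} also holds for arbitrary Hermitian measurements $x^*A_ix$.
Even with that extra freedom, the best published construction, which is due to Milgram~\cite{Milgram} (see~\cite{HMW,WX}), takes $4M-\alpha(M-1)-O(1)$ measurements.
It saves one measurement per binary digit, whereas \eqref{eq.lower} leaves room for two.

The present paper shows that two per digit can be saved, and with intensity measurements:

\begin{theorem}
\label{thm.main}
Fix integers $b\geq1$ and $r$ with $2^r\geq2\alpha(b)$, and put $\beta:=\alpha(\lfloor b/2^r\rfloor)$.
Then for all sufficiently large $k$, the dimension $M=2^k+b+1$ satisfies
\begin{equation*}
N^*(M)\leq\left\{\begin{array}{ll}
4M-2\beta-1&\mbox{if }\beta\equiv1,2\bmod4\\
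4M-2\beta+1&\mbox{otherwise.}
\end{array}\right.
\end{equation*}
\end{theorem}

Here $\alpha:=\alpha(M-1)=\alpha(b)+1$ and $\beta\geq\alpha(b)-r$.
Thus $N^*(M)=4M-2\alpha+O(\log\alpha)$ for every $b$, once $k$ is large.
If $2^r$ divides $b$, then $\beta=\alpha-1$ and $M$ is odd, and comparison with \eqref{eq.lower} gives the following:

\begin{corollary}
For every $\alpha\geq2$, there are infinitely many $M$ with $\alpha(M-1)=\alpha$ and
\begin{equation*}
4M-2\alpha-2\leq N^*(M)\leq4M-2\alpha+3.
\end{equation*}
If $\alpha\equiv3\bmod4$, these dimensions can be chosen so that $N^*(M)$ is either $4M-2\alpha$ or $4M-2\alpha+1$.
\end{corollary}

We do not solve Problem~\ref{prob.main} in every dimension, since our method needs $k$ to be very large in terms of $b$.
Also, our vectors arise from a succession of limits, and we claim nothing about their conditioning.

Section~2 rewrites injectivity as the absence of zeros for a system of alternating forms, and it gives a polynomial version of Milgram's system.
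Section~3 contains the topology.
As in the work of Crabb~\cite{Crabb} on immersions, the obstruction is a stable cohomotopy Euler class (see~\cite{Davis} for an account of immersions of $\CP^n$); we show that it vanishes by estimating its Adams filtration.
Section~4 is the heart of the paper.
There, we delete some of Milgram's equations, which creates zeros lying over $\CP^b$, and we then remove these zeros using fewer equations than we deleted.
Topology says that continuous equations could do this, and the difficulty is to get by with intensity measurements.
The filtration estimate is proved in the appendix.

\subsection{Notation}

Put $n:=M-1$ and identify $\C^M$ with the space $V=\C[t]_{\leq n}$ of polynomials of degree at most $n$.
For a Laurent series $x$, the operations $\overline{x}$, $\Re x$ and $\Im x$ act on coefficients, and $[t^d]x$ is the coefficient of $t^d$.
The \textit{$q$-part} of $x$ is the sum of those terms whose exponents are divisible by $q$.
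For a complex-linear map $\Theta$ from polynomials to Laurent series, we write
\begin{equation*}
\Gamma(x,y):=\Im(\overline{x}y),\qquad\{\Theta\}(x,y):=\Re(\overline{x}\,\Theta y-\overline{y}\,\Theta x).
\end{equation*}
We denote the $2$-adic valuation by $v_2$, the hyperplane bundle by $H$, and the sphere bundle and real projective bundle of $W$ by $S(W)$ and $\mathbf{P}(W)$.
A continuous map on $S(W)$ is \textit{odd} if it commutes with fiberwise negation.

\section{Equations}

\subsection{Injectivity and alternating forms}

By a \textit{form}, we mean a real alternating bilinear form on $V$.
A form is \textit{elementary} if it equals $\Im(\overline{\varphi(x)}\varphi(y))$ for a complex-linear functional $\varphi$.
A \textit{system} is a finite list of forms, and a \textit{zero} of a system is a pair $(x,y)$, linearly independent over $\R$, at which every form vanishes.
We always take zeros to be orthonormal in the real inner product, so that they form a compact set.
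The next definition borrows the idea of border rank from algebraic complexity~\cite{BLR}.

\begin{definition}
A system is \textit{$N$-realizable} if it is a limit of systems, each of which lies in the span of some $N$ elementary forms.
\end{definition}

This property survives both limits and linear recombinations of the forms.

\begin{lemma}
\label{lem.realizable}
\begin{itemize}
\item[(a)] If some $N$-realizable system has no zero, then $N^*(M)\leq N$.
\item[(b)] For every linear map $\varphi\colon V\to\C[[t]]$, the coefficients of $\Gamma(\varphi x,\varphi y)$ of degree less than $N$ make up an $N$-realizable system.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Having no zero is an open condition, and so some $N$ elementary forms have no common zero.
Every pair of signals can be written as $x\pm\ii y$, and the two agree up to a global phase precisely when $x$ and $y$ are dependent over $\R$.
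The claim now follows from $|\varphi(x-\ii y)|^2-|\varphi(x+\ii y)|^2=4\Im(\overline{\varphi(x)}\varphi(y))$.

(b) Truncate $\varphi$ modulo $t^N$.
The value of $\Gamma(\varphi x,\varphi y)$ at a real point is an elementary form.
Take divided differences at $N$ distinct real points, and let these points tend to $0$.
\end{proof}

\subsection{Milgram's system}

Given $i\geq0$, put $\sigma=t^{2^i}$ and write $x=\sum_{0\leq a<2^i}t^ax_a(\sigma)$.
Using superscripts for even and odd parts in $\sigma$, define
\begin{equation*}
\Psi_ix:=\sum_at^{-a}x_a^{\od}(\sigma).
\end{equation*}
This operator commutes with $\sigma^2$ and preserves the polynomials of degree less than $2^{i+1}$.
The $2^i$-part of $\overline{x}\,\Psi_iy$ is $\sum_a\overline{x}_ay_a^\od$, and so
\begin{equation}
\label{eq.adjoint}
\overline{x}\,\Psi_iy\quad\mbox{and}\quad\overline{\Psi_ix}\,y\quad\mbox{have the same $2^{i+1}$-part.}
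\end{equation}
Let $\Lambda_i$ denote the $2^i$-part of $\{\Psi_i\}$, that is,
\begin{equation*}
\Lambda_i(x,y)=\Re\sum_a\big(\overline{x}_a^\ev y_a^\od-\overline{y}_a^\ev x_a^\od\big)
=\frac12\Re\sum_a\big(\overline{x}_a(-\sigma)y_a(\sigma)-\overline{y}_a(-\sigma)x_a(\sigma)\big).
\end{equation*}
For $x,y\in V$, this is an odd polynomial in $\sigma$ with $\lfloor n/2^i\rfloor$ coefficients.

\begin{lemma}
\label{lem.descent}
Let $x\neq0$ and $y$ be polynomials, and put $\sigma=t^{2^i}$.
\begin{itemize}
\item[(a)] If $x=u(t)\xi(\sigma)$ and $y=u(t)\eta(\sigma)$ with $\xi,\eta$ real, then $\Lambda_i(x,y)=\Omega(\sigma)(\xi^\ev\eta^\od-\eta^\ev\xi^\od)$, where $\Omega$ is a nonzero polynomial that is nonnegative on the imaginary axis.
\item[(b)] If $\Gamma,\Lambda_0,\ldots,\Lambda_{i-1}$ vanish at $(x,y)$, then there is such a factorization with $\xi$ and $\eta$ coprime.
\end{itemize}
\end{lemma}

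\begin{proof}
Substitution gives (a) with $\Omega=\Re\sum_a\overline{u}_a(-\sigma)u_a(\sigma)$, whose value at an imaginary $\sigma$ is $\frac12\sum_a(|u_a(\sigma)|^2+|u_a(-\sigma)|^2)$.
For (b), the equation $\Gamma=0$ says that $y/x\in\R(t)$.
By (a), if $y/x\in\R(\sigma)$ and $\Lambda_i=0$, then $y/x\in\R(\sigma^2)$.
Now use induction.
\end{proof}

Consequently, the coefficients of $\Gamma,\Lambda_0,\Lambda_1,\ldots$ have no common zero.
There are $2n+1+\sum_i\lfloor n/2^i\rfloor=4n+1-\alpha(n)$ of them, which is the saving of one per digit that Milgram~\cite{Milgram} obtained with his bilinear maps.

\section{Topology}

From now on, $b$, $r$ and $\beta$ are as in Theorem~\ref{thm.main}.
Put $D:=\beta-2$ if $\beta\equiv1,2\bmod4$, and $D:=\beta-3$ otherwise.
We may assume $D\geq0$, since otherwise the theorem follows from $N^*(M)\leq4M-4$.
Our goal is then to show that $N^*(M)\leq N$, where
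\begin{equation}
\label{eq.N}
N:=2^{k+2}+2b+g,\qquad g:=2b-1-2D.
\end{equation}
Note that $g>b$, since $b\geq2^r\geq2\beta$.

\subsection{An odd map along a flag}

View $\CP^b$ as the projective space of $\C[t]_{\leq b}$, and for $0\leq a\leq b$, let $X_a\cong\CP^{b-a}$ consist of the multiples of $t^a$.
This flag is the price of working with rank one.
An intensity measurement has vanishing derivative along a hyperplane, which produces an extra normal vector there; Huang and Kim~\cite{HK} used this fact to prove $N^*(4)>10$.
We must leave room for these vectors.

\begin{theorem}
\label{thm.odd}
Put $W_0:=(b+1)H$.
There is an odd map $\bigcup_aS(W_0\oplus\R^a)|_{X_a}\to S^{\rank W_0+g-1}$, where the rank is taken over $\R$.
\end{theorem}

The proof uses two known results.
First, a real bundle $E$ over a finite complex $Y$ has a stable cohomotopy Euler class $e(E)\colon Y^{-E}\to S^0$.
If this class vanishes and $\dim Y<2\rank E-2$, then $E$ has a nowhere vanishing section~\cite[Part~II, Section~4]{CJ}.
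Second, suppose a finite spectrum has no cells of negative dimension, and its mod $2$ cohomology is free over the exterior algebra on $\mathrm{Sq}^1$.
Then by Adams's vanishing theorem~\cite[Theorem~2.1]{Adams}, its Adams spectral sequence satisfies
\begin{equation}
\label{eq.adams}
E_2^{s,t}=0\quad\mbox{for }t-s<2s-\epsilon_s,\qquad\mbox{where }\epsilon_s=0,1,2,2\mbox{ for }s\equiv0,1,2,3\bmod4.
\end{equation}
We also need the following estimate, which we prove in the appendix.

\begin{lemma}
\label{lem.filtration}
Consider $\mathcal{L}=H_1\otimes H_2^{-1}$ over $\CP^b\times\CP^b$.
If $2^s$ divides $\binom{K}{i}$ whenever $i\leq b$ and $K-i\leq b$, then $e(K\mathcal{L})$ has mod $2$ Adams filtration at least $s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.odd}]
Put $J:=\rank W_0+g=4b+1-2D$, $d:=2D+2$ and $d_a:=\min\{d,2\lceil a/2\rceil\}$, and consider
\begin{equation*}
Y:=\bigcup_a\mathbf{P}(W_0\oplus\R^{d_a})|_{X_a}\subseteq\mathbf{P}(W_0\oplus\R^d)
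\end{equation*}
with its tautological line bundle $\zeta$.
An odd map to $S^{J-1}$ amounts to a nowhere vanishing section of $J\zeta$.
It suffices to find one over $Y$, because the remaining cells lie over $X_a$ with $a>d$ and have dimension at most $4b+1-a<J$.
As $\dim Y\leq4b+1<2J-2$, we need only show that $e(J\zeta)=0$ on $Y$.

Write $J=d+2K+1$, so that $K=2b-(2D+1)$.
Projection to $\R^d$ is a section of $d\zeta$ that vanishes transversally along $\mathbf{P}(W_0)$.
A point of $\mathbf{P}(W_0)$ is spanned by a nonzero linear map from a line in $\C^{b+1}$ to $\C^{b+1}$.
Recording its domain and range gives a map to $\CP^b\times\CP^b$, under which $\mathcal{L}$ pulls back to $\zeta\otimes\C$.
Hence $e(J\zeta)$ factors as
\begin{equation*}
Y^{-J\zeta}\longrightarrow\mathbf{P}(W_0)^{-(2K+1)\zeta}\longrightarrow(\CP^b\times\CP^b)^{-K\mathcal{L}}\xrightarrow{\ e(K\mathcal{L})\ }S^0,
\end{equation*}
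where the first map comes from the Pontryagin--Thom collapse.

Suppose $i$ and $K-i$ are at most $b$.
Then both lie in $[b-2^r,b]$, and so deleting their lowest $r$ binary digits leaves $b'-\epsilon$ and $b'-\epsilon'$, where $b'=\lfloor b/2^r\rfloor$ and $\epsilon,\epsilon'\in\{0,1\}$.
By Kummer's theorem, $v_2\binom{K}{i}$ counts the carries in $i+(K-i)$.
If $c\in\{0,1\}$ is the carry into position $r$, this count is at least
\begin{equation*}
\alpha(b'-\epsilon)+\alpha(b'-\epsilon')+c-\alpha(2b'-\epsilon-\epsilon'+c).
\end{equation*}
This equals $\alpha(b'-\epsilon)$ if $\epsilon=\epsilon'$, and otherwise it equals $\alpha(b')-1$ or $\alpha(b'-1)+1$.
In each case it is at least $\beta-1$.
By Lemma~\ref{lem.filtration}, $e(J\zeta)$ has Adams filtration at least $\beta-1$.

Now filter $Y$ by the preimages of the $X_a$.
Each stratum is the product of an open cell and an odd-dimensional real projective space.
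Since $J$ is odd, the corresponding subquotient of $Y^{-J\zeta}$ has no homology with coefficients in $\mathbb{Z}[\frac12]$, and its mod $2$ cohomology is free over $\mathrm{Sq}^1$.
The mod $2$ homology spectral sequence of the filtration collapses, since it injects into that of the projective bundle $\mathbf{P}(W_0\oplus\R^d)$.
So $Y^{-J\zeta}$ inherits both properties.
Its cells have dimension at most $2D$, and our choice of $D$ gives $2D<2s-\epsilon_s$ for all $s\geq\beta-1$.
Applying \eqref{eq.adams} to a suspension of the dual spectrum, we find that $e(J\zeta)$ has infinite filtration.
As it lies in a finite $2$-group, it is zero.
\end{proof}

\subsection{From odd maps to linear maps}

The bundle that arises in our construction is much larger than $W_0$, and so we need to add summands without increasing $g$.
Call a real bundle $E$ \textit{neutral} if for some $d$, there is an odd map $S(E\oplus\R^d)\to S^{\rank E+d-1}$.
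Taking joins shows that sums of neutral bundles are neutral.
The following is a version of James periodicity.

\begin{lemma}
\label{lem.neutral}
Every real bundle over a finite connected complex $Y$ has a neutral positive multiple.
Over $\CP^b$, the bundle $2^jH$ is neutral for all large $j$.
\end{lemma}

\begin{proof}
For even $d$, the odd self-equivalences of $S^{d-1}$ have two components.
Their $i$th homotopy group is built from the groups $H^p(\R\mathbf{P}^{d-1};\pi_{p+i}S^{d-1})$, and so it is finite for $0<i<d-1$.
Taking $d$ large, it follows that $\widetilde{KO}(Y)$ modulo stable $\{\pm1\}$-equivariant fiber homotopy equivalence is a finite group.
This gives the first claim.

For $Y=\CP^b$, write the order of this group as $2^jR$ with $R$ odd.
If $q$ is a high power of $R$, then $H^{\otimes q}-1=\sum_{i=1}^b\binom{q}{i}(H-1)^i$ is divisible by $R$, and so $2^jH^{\otimes q}$ is neutral.
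Since $v\mapsto v^{\otimes q}$ is odd, $2^jH$ is neutral as well.
\end{proof}

We will twice need to solve linear equations whose rank is not constant:

\begin{lemma}
\label{lem.dini}
Let $G$ and $B$ be continuous real matrix functions on a compact space such that $\ran B\subseteq\ran G$ at each point.
Then $GG^\mathrm{T}(GG^\mathrm{T}+\lambda I)^{-1}B\to B$ uniformly as $\lambda\downarrow0$.
\end{lemma}

\begin{proof}
The error is $\lambda(GG^\mathrm{T}+\lambda I)^{-1}B$, whose Frobenius norm decreases to $0$ at each point.
Apply Dini's theorem.
\end{proof}

Fix $L=2^j>2b$ such that $LH$ is neutral.
Let $\mathrm{Gr}$ be the Grassmannian of $2L$-planes in $\R^{4L}$, with tautological bundle $\gamma$ and Pl\"ucker coordinates $\tau_I$, and let $|I|$ be the dimension of the Schubert cell indexed by $I$.
On $\CP^b\times\mathrm{Gr}$, assign the \textit{weight} $2a+|I|$ to the coordinate $u_a\tau_I$.
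The coordinates of weight greater than $2b$ vanish precisely on the $2b$-skeleton $\Sigma$ of the product cell structure.
Note that $\Sigma_a:=\Sigma\cap(X_a\times\mathrm{Gr})$ has dimension at most $2b-2a$.

Consider a bundle over $\CP^b\times\mathrm{Gr}$ of the form
\begin{equation}
\label{eq.W}
W=(b+1+r'L)H\oplus R\gamma,\qquad r'\geq0,\quad R\geq1.
\end{equation}
We regard $W$ as a subbundle of a trivial bundle, the fiber of the first summand being the space of matrices $wu^*$ with $w\in\C^{b+1+r'L}$.
Read the first $b+1$ entries of $w$ as a polynomial, and let $\rho\colon W\to\R^b$ list the coefficients of $\Gamma(u,w)$ of degree less than $b$.
If $u$ vanishes to order exactly $a$ at $t=0$, then the range of $\rho$ is $0\times\R^{b-a}$.

\begin{theorem}
\label{thm.linear}
If $R\gamma$ is neutral over $\Sigma$, then there is a bundle map $\mathcal{M}\colon W\to\R^{\rank W+g-b}$ over $\Sigma$ such that $(\rho,\mathcal{M})$ is injective on every fiber.
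\end{theorem}

\begin{proof}
Pull the map of Theorem~\ref{thm.odd} back to $\Sigma$ and join it with the maps supplied by neutrality.
For some $W'=W\oplus\R^d$, this gives an odd map from $\bigcup_aS(W'\oplus\R^a)|_{\Sigma_a}$ to $S^{\rank W'+g-1}$.
By a theorem of Haefliger and Hirsch~\cite{HH}, over a complex of dimension less than $2g'$, an odd map $S(E)\to S^{\rank E+g'-1}$ can be deformed through odd maps into a fiberwise linear isometry, relative to any subcomplex where it already is one.
Triangulate, and apply this with $E=W'\oplus\R^a$ over $\Sigma_a$ for $a=b,\ldots,0$ in turn, extending each homotopy.
This is permitted since $2b-2a<2(g-a)$.

We obtain an embedding $\iota$ of $W'$ in a trivial bundle, along with orthonormal normal fields $n_1,\ldots,n_b$, where $n_a$ is defined over $\Sigma_a$.
For dimension reasons, these fields extend to an orthonormal $b$-frame in the trivial bundle over $\Sigma$.
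Its complement is stably trivial of rank greater than $\dim\Sigma$, hence trivial.
In the resulting coordinates, $\iota=(\iota_1,\iota_2)$, where $\iota_1$ takes values in $\R^b$ and its first $a$ components vanish over $\Sigma_a$.
Thus $\ran\iota_1\subseteq\ran\rho$ at each point.
By Lemma~\ref{lem.dini}, there is a bundle map $G\colon W'\to W$ with $\rho G$ so close to $\iota_1$ that $(\rho G,\iota_2)$ is injective.

The cokernel of the injection $(G,\iota_2)\colon W'\to W\oplus\R^{\rank W'+g-b}$ is stably trivial of rank $\rank W+g-b>2b$, and so it is trivial.
Let $\mathcal{M}(v)$ be the class of $(v,0)$ in this cokernel.
If $\mathcal{M}(v)=0$, then $v=Gv'$ with $\iota_2v'=0$.
If also $\rho v=0$, then $v'=0$.
\end{proof}

\section{Measurements}

Throughout this section $n=2^k+b$, and a quantity is \textit{bounded} if it has a bound that depends only on $b$ and $r$.
We will choose a bounded integer $C$ in the final subsection, and $k$ is assumed to be large compared to all bounded quantities.
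Put
\begin{gather*}
s:=t^L,\qquad m:=2^k/L,\qquad P:=16L^2,\qquad z:=t^P,\qquad\mu:=2^k/P,\qquad Q:=\mu/2^{C-1},\\
p:=2^{k+1}-P/4,\qquad N_0:=2^{k+2}-P+1.
\end{gather*}
The equations $\Lambda_i$ will play different roles according to the size of $2^i$.
Those with $2^i<L$ create the bundle $W$, those with $P\leq2^i<PQ$ perform a computation, and the $C$ with $PQ\leq2^i\leq2^k$ each give up one coefficient.

\subsection{A family of realizable systems}

For parameters $\kappa,\varepsilon>0$, define operators that commute with $s$ by
\begin{equation*}
\Psi:=\sum_{i<j}\kappa^i\Psi_i,\qquad\varphi:=1+\ii\varepsilon t^p\Psi.
\end{equation*}
Then
\begin{equation}
\label{eq.expand}
\Gamma(\varphi x,\varphi y)=\Gamma(x,y)+\varepsilon t^p\{\Psi\}(x,y)+\varepsilon^2t^{2p}\Gamma(\Psi x,\Psi y).
\end{equation}
Call the multiples of $L$ strictly between $2^{k+1}$ and $N_0$ \textit{inner}, and call the other integers in $[0,N)$ \textit{outer}.
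Inner exponents exceed $2n$ and are less than $2p$.
By \eqref{eq.adjoint}, the $L$-part of $\{\Psi\}$ vanishes, and so the inner coefficients of \eqref{eq.expand} are identically zero on $V$.
We can therefore fill these positions with other forms.

A form is \textit{short} if it equals $\Re\sum_{a<PQ}(\overline{[t^a]x}\,\ell_a(y)-\overline{[t^a]y}\,\ell_a(x))$ for some linear functionals $\ell_a$.
An operator $\Theta$ is \textit{balanced} if $[z^l]\{\Theta\}=0$ on $V$ whenever $Q\mid l$ and $0<l<2\mu$.
For $PQ\leq2^i\leq2^k$, fix a real polynomial $K_i$ of degree $2^{k-i}-1$ with distinct negative roots.

\begin{lemma}
\label{lem.family}
For every linear map $\chi\colon V\to t^{N_0}\C[t]$ and every balanced $\Theta$, the following system is $N$-realizable:
\begin{itemize}
\item[(S1)] the outer coefficients of $\Gamma(\varphi x+\ii\chi x,\varphi y+\ii\chi y)$;
\item[(S2)] for $L\leq2^i<P$, the coefficients $[t^d]\Lambda_i$ with $d>P$;
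\item[(S3)] the coefficients $[z^l]\{\Theta\}$ with $0<l<2\mu$ and $Q\nmid l$;
\item[(S4)] for $PQ\leq2^i\leq2^k$, a fixed list of $2^{k-i}-1$ forms that vanish precisely when $\Lambda_i$ is a scalar multiple of $\sigma K_i(\sigma^2)$, where $\sigma=t^{2^i}$;
\item[(S5)] any $C$ short forms.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal{I}$ be the set of multiples of $L$ in $(0,2^{k+1}-P]$, so that $2^{k+1}+\mathcal{I}$ is the set of inner exponents.
We first claim that for any linear map $\Xi\colon V\to\C((t))$, the system consisting of (S1) and the forms $[t^d]\{\Xi\}$ with $d\in\mathcal{I}$ is $N$-realizable.
Discard the negative powers in $t^{2^{k+1}}\Xi$, which do not affect these forms, and then put $\Xi':=(1-\ii\varepsilon t^p\Psi)^{-1}t^{2^{k+1}}\Xi$.
By \eqref{eq.adjoint}, $\overline{\varphi x}\,\Xi'y$ has the same $L$-part as $t^{2^{k+1}}\overline{x}\,\Xi y$.
Apply Lemma~\ref{lem.realizable}(b) to $\varphi+\ii\chi+\ii\lambda\Xi'$, divide the inner coefficients by $\lambda$, and let $\lambda\to0$.
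Since $\chi$ does not affect inner coefficients, this proves the claim.

Next, take $\Xi=\sum_\nu\lambda^\nu\Xi_\nu$ and let $\lambda\to0$ again.
After rescaling, position $d$ receives $[t^d]\{\Xi_\nu\}$, provided that $[t^d]\{\Xi_{\nu'}\}=0$ for all $\nu'<\nu$.
We list the $\Xi_\nu$ in order.

First come the operators $t^{-P}\Psi_i$ with $L\leq2^i<P$, by increasing $i$.
Each contributes nothing at multiples of $2^{i+1}$, and gives its share of (S2) at the positions with $v_2(d)=i$.
Next comes $\Theta$, which gives (S3) and contributes nothing at multiples of $PQ$.
Finally, each $i$ with $PQ\leq2^i\leq2^k$ contributes two operators, again by increasing $i$.
Let $d_i=2^{k+1}-2^i$ be the largest multiple of $2^i$ in $\mathcal{I}$.
The first operator is $\sum_{a<PQ}t^{d_i-a}\ell_a$, which places an arbitrary short form at $d_i$ and nothing at smaller multiples of $2^i$.
The second is $\sigma^{-2}K_i(\sigma^2)^{-1}\Psi_i$.
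It contributes nothing at multiples of $2^{i+1}$, and at the odd multiples of $2^i$ below $d_i$, it places the coefficients of $\sigma^3,\sigma^5,\ldots,\sigma^{2^{k-i+1}-1}$ in $\Lambda_i/K_i(\sigma^2)$.
These are the forms (S4).
\end{proof}

Some of the short forms are needed right away, to restore equations that were displaced:
\begin{itemize}
\item[(S5a)] the coefficients $[t^d]\{\Psi\}$ with $0<d\leq2n-p$ and $L\nmid d$;
\item[(S5b)] the $P/L-1$ coefficients of the $\Lambda_i$ with $L\leq2^i<P$ that (S2) omits.
\end{itemize}
Let $C_0$ be the total number of these forms, which is bounded.
We write $F$ for the system consisting of (S1) with $\chi=0$, together with (S5a).

\subsection{The zeros that remain}

Let $Z$ be the set of zeros of the system made up of $\Gamma$, the $\Lambda_i$ with $2^i<PQ$, and (S4).
We call $(x,y)$ a \textit{product pair} if
\begin{equation*}
x=u(t)\xi(z),\qquad y=u(t)\eta(z),
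\end{equation*}
where $u\in\C[t]_{\leq b}$ is a unit vector and $\xi,\eta$ are coprime real polynomials whose larger degree is $\mu$.
For such a pair, let $\xi_l,\eta_l$ denote the coefficients of $z^l$, and put
\begin{equation*}
\pi_{l,l'}:=\xi_l\eta_{l'}-\eta_l\xi_{l'},\qquad f:=(\pi_{0,Q},\pi_{0,2Q},\pi_{0,4Q},\ldots,\pi_{0,\mu})\in\R^C.
\end{equation*}

\begin{lemma}
\label{lem.Z}
Every member of $Z$ is a product pair with $\xi,\eta\in\R[z^Q]$ and $f\neq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.descent}(b), there is a first $i\leq k$ with $\Lambda_i\neq0$, and the pair factors with $\xi,\eta$ coprime polynomials in $\sigma=t^{2^i}$.
Necessarily $2^i\geq PQ$, so $\Omega\cdot(\xi^\ev\eta^\od-\eta^\ev\xi^\od)$ is a nonzero multiple of $\sigma K_i(\sigma^2)$.
The roots of this polynomial are simple and imaginary, while $\Omega$ cannot change sign on the imaginary axis.
Hence $\Omega$ is constant.
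Comparing degrees, $\xi$ or $\eta$ has degree $2^k$ in $t$, which forces $\deg u\leq b$.
Comparing coefficients of $\sigma$ shows that $\pi_{0,2^i/P}\neq0$.
\end{proof}

The formulas defining $F$ make sense for polynomials of any degree, and so we may put
\begin{equation*}
A_uw:=F(u,w),\qquad u\in\C[t]_{\leq b},\quad w\in\C[t]_{\leq2^{k+1}+b}.
\end{equation*}
Each term of \eqref{eq.expand} is alternating and bilinear over $\R[s]$.
Thus $F$ vanishes at a product pair, and its derivative there is $(\dot x,\dot y)\mapsto A_u(\xi\dot y-\eta\dot x)$.

Split $w$ into blocks, $w=\sum_lw_ls^l$ with $w_l\in\C[t]_{<L}\cong\C^L$.
The $l$th blocks of $\Gamma(u,w)$ and $\{\Psi\}(u,w)$ contain $L$ and $L-1$ coefficients, respectively, if we omit the one that always vanishes.
Along with the \textit{auxiliary row} $\Re(u^*w_l)$, they make up a vector
\begin{equation}
\label{eq.band}
A^0w_l+A^1w_{l-1}\in\R^{2L},
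\end{equation}
where $A^0$ and $A^1$ are real $2L\times2L$ matrices that depend real-linearly on $u$ and do not depend on $l$.
Put $\Delta_u(s):=\det(A^0+sA^1)$.

\begin{lemma}
\label{lem.clean}
The parameters $\kappa$ and $\varepsilon$ can be fixed so that the following hold.
\begin{itemize}
\item[(a)] For every $u\neq0$, we have $\ker A_u=u\,\R[s]_{\leq2m}$ and $\Delta_u\neq0$.
\item[(b)] Suppose the forms (S3), suitably rescaled, are sufficiently close to the coefficients of the $\Lambda_i$ with $P\leq2^i<PQ$.
Then all common zeros of $F$, (S2)--(S4) and (S5b) are product pairs, and they lie in any prescribed neighborhood of $Z$.
\item[(c)] If pairs $q_\delta$ converge to such a zero as $\delta\to0$ and $F(q_\delta)/\delta\to v$, then $v\in\ran A_u$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $F^0:=(\Gamma,\Lambda_0,\ldots,\Lambda_{j-1})$.
By \eqref{eq.expand} and (S5a), the span of $F$ contains the coefficients of $\Gamma$, and it contains those of $\{\Psi\}$ up to $O(\varepsilon)$.
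After we divide the coefficient $[t^d]\{\Psi\}$ by $\kappa^{v_2(d)}$, a list $F'$ of combinations of the forms in $F$ converges to $F^0$ as $\varepsilon\to0$ and then $\kappa\to0$.

If $F^0(u,w)=0$, then $w/u\in\R(s)$ by Lemma~\ref{lem.descent}, and so $w\in u\,\R[s]$ because $\deg u<L$.
The auxiliary rows are injective on $u\,\R[s]$.
This proves both parts of (a) in the limit, and they persist by compactness of the unit sphere.

Let $\mathcal{P}$ be the manifold of pairs $(u\xi(s),u\eta(s))$ with $0\neq u\in\C[t]_{\leq b}$ and with $\xi,\eta$ real and coprime of larger degree $m$.
Suppose $(\dot x,\dot y)$ is in the kernel of the derivative of $F^0$ at such a pair.
Then $\xi\dot y-\eta\dot x\in u\,\R[s]_{\leq2m}$, and by coprimality this equals $u(\xi\dot\eta-\eta\dot\xi)$ for some $\dot\xi,\dot\eta\in\R[s]_{\leq m}$.
It follows that $(\dot x,\dot y)=u(\dot\xi,\dot\eta)+\dot u(\xi,\eta)$ with $\deg\dot u\leq b$, which is tangent to $\mathcal{P}$.
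Since $F'$ also vanishes on $\mathcal{P}$, we conclude that
\begin{equation}
\label{eq.clean}
\|F'(q)\|\geq\mathrm{const}\cdot\operatorname{dist}(q,\mathcal{P})
\end{equation}
on a fixed neighborhood of $Z$, whenever $F'$ is close to $F^0$.

Fix $\kappa$ and $\varepsilon$ so small that replacing $F^0$ by $F'$ in the definition of $Z$ keeps all zeros inside this neighborhood.
By \eqref{eq.clean} they lie in $\mathcal{P}$, and so the zero set is still $Z$.
By compactness, the zeros in (b) are then close to $Z$, and again they lie in $\mathcal{P}$.
Since (S2) and (S5b) vanish, Lemma~\ref{lem.descent} shows that they are product pairs.
For (c), \eqref{eq.clean} places $q_\delta$ within $O(\delta)$ of $\mathcal{P}$.
Expanding $F$ about the nearest point of $\mathcal{P}$ and passing to a subsequence shows that $v$ is in the range of the derivative.
\end{proof}

\subsection{The linearized problem}

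We will be able to perturb $F$ in a bounded number of directions.
These are the columns of a matrix $B(u)$, and they consist of the coordinate vectors of the rows (S5a), along with the vectors
\begin{equation}
\label{eq.columns}
\Re\big(\omega u_at^d\,\overline{u}(t)\big)\bmod t^N,\qquad\omega\in\{1,\ii\},\quad0\leq a\leq b,\quad N_0\leq d<N,
\end{equation}
in the rows (S1); here $u_a=[t^a]u$.
Because the first two terms of \eqref{eq.expand} overlap, these few directions reach almost everything:

\begin{lemma}
\label{lem.reach}
For $u\neq0$, the space $\ran A_u+\ran B(u)$ contains every vector that vanishes in the first $b$ rows of (S1).
\end{lemma}

\begin{proof}
Let $\vartheta$ be a functional that annihilates this space.
The vectors \eqref{eq.columns} span all rows of (S1) from $N_0+b$ onward, and so $\vartheta$ is supported on the outer exponents below $N_0+b$.
Extend it by zero to a complex-linear functional on $\C[t]$.
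Then
\begin{equation}
\label{eq.stress}
\vartheta\big(\Gamma(u,w)\big)+\varepsilon\,\vartheta\big(t^p\{\Psi\}(u,w)\big)=0\qquad\forall w\in\C[t]_{\leq2^{k+1}+b}.
\end{equation}
For $0<a<L$, Cramer's rule gives a $w$ of degree less than $2L^2$ with $\Gamma(u,w)=0$ and $\{\Psi\}(u,w)=t^a\Delta_u(s)$.
Hence $\vartheta(t^{p+a}s^l\Delta_u(s))=0$ for $0\leq l\leq2m-2L$.
For larger $l$, this holds because the exponents exceed $N_0+b$.
Since $\Delta_u$ is nonzero of degree at most $2L$, downward induction gives $\vartheta(t^d)=0$ whenever $L\nmid d$ and $d\geq p+2L^2=2^{k+1}-2L^2$.
In particular, $\vartheta$ vanishes above degree $2^{k+1}$.

It follows that the second term of \eqref{eq.stress} vanishes when $t^{2L^2}$ divides $w$.
Therefore $\vartheta(t^d\overline{u})=0$ for all $d\geq2L^2$, and downward induction shows that $\vartheta$ vanishes from degree $2L^2+b$ onward.
Now the second term of \eqref{eq.stress} vanishes for every $w$, and the same induction shows that $\vartheta$ vanishes from degree $b$ onward.
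\end{proof}

The cokernels of the $A_u$ form a vector bundle over $\CP^b$, and we want to describe a suitable family of its sections by polynomials.
The Weierstrass theorem alone is of no use here.
The bundle becomes more twisted as $k$ grows, while we need degrees that are independent of $k$.
We get around this by admitting a bounded number of extra variables, which are the entries of a high power of a small matrix.

\begin{theorem}
\label{thm.sections}
There exist a matrix $T(u)$ of bounded size $c\times c$ whose entries are Hermitian forms in $u$, an integer $\ell\geq1$ with $2^{c+1}(\ell+1)\leq\mu$, and real matrices $X(u)$ and $E(u)$ of bounded size, with the following properties for unit vectors $u$.
\begin{itemize}
\item[(a)] The entries of $X$ and $E$ are polynomials of bounded degree in the real and imaginary parts of the entries of $uu^*$ and in the coordinates of $T(u)^\ell e_0$, where $e_0,\ldots,e_{c-1}$ is the standard basis.
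\item[(b)] If $B(u)X(u)v\in\ran A_u$ and $E(u)v=0$, then $v=0$.
\item[(c)] The matrix $E$ has $C_0$ fewer rows than columns.
\end{itemize}
The bounds do not depend on $C$, $\kappa$ or $\varepsilon$.
\end{theorem}

\begin{proof}
\textit{Step 1: A single run of blocks.}
Consider the sequences $w_1,\ldots,w_h\in\C^L$ for which \eqref{eq.band} vanishes for $2\leq l\leq h$.
Since $\Delta_u\neq0$, the matrix $A^0+sA^1$ has no left or right null vector over $\R[s,s^{-1}]$.
Hence these \textit{interior} rows are independent, and a solution is determined by its boundary values $(A^0w_1,A^1w_h)$.
The boundary values therefore fill a plane $\tau_h(u)\in\mathrm{Gr}$.

A Pl\"ucker vector for this plane consists of those maximal minors of the block bidiagonal matrix that use all interior rows.
Laplace expansion along the last block of columns expresses this vector in terms of the one for $h-1$.
The coefficients are $0$ or, up to sign, maximal minors of $\left[\begin{smallmatrix}A^0\\A^1\end{smallmatrix}\right]$, and they do not depend on $h$ because the blocks have even size.
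These minors are homogeneous of degree $2L$ in $u$.
They are unchanged when $u$ is multiplied by a phase, since this acts on the columns by a rotation.
So they are homogeneous polynomials of degree $L$ in Hermitian forms.
Any matrix of such polynomials is a product of $L$ matrices of Hermitian forms, all of bounded size.
Adjoin one coordinate $e_0$ to start the recursion, and arrange the $L$ factors cyclically.
This produces a matrix $T(u)$ such that the Pl\"ucker coordinates of $\tau_h(u)$ are among the coordinates of $T(u)^{Lh}e_0$ for every $h\geq1$.

\textit{Step 2: Cutting $A_u$ into runs.}
By Lemma~\ref{lem.neutral}, there is a bounded $R\geq2^{c+3}P$ such that $R\gamma$ is neutral over $\Sigma$.
Put $h:=\lfloor(2m-2P/L)/R\rfloor$ and $\ell:=Lh$, so that $2^{c+1}\ell\leq\mu/2$.
Append the $2m+1$ auxiliary rows to $A_u$ to obtain an injective matrix $\widetilde{A}_u$ with range $\ran A_u\oplus\R^{2m+1}$.
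Starting at block $P/L$ of $w$, mark off $R$ consecutive runs of $h$ blocks.
The interior rows of each run are, up to scaling, rows of $\widetilde{A}_u$, since they fall where the terms of \eqref{eq.expand} do not overlap.

Describe the kernel of all the interior rows by the boundary values of the runs, together with $w'u^*$, where $w'$ lists the coefficients of $w$ outside the runs.
This identifies the kernel with the fiber at $(u,\tau_h(u))$ of a bundle \eqref{eq.W} with bounded $r'$.
The other rows of $\widetilde{A}_u$ are bounded in number, say $b+Y$, and they include the support of $B(u)$.
They are given by a constant linear map $\mathcal{J}$ on the ambient space of $W$.
This map is injective on the fiber, and its first $b$ components are $\rho$.

\textit{Step 3: Moving toward the skeleton.}
Take $\mathcal{M}$ from Theorem~\ref{thm.linear}.
By the Stone--Weierstrass theorem, we may assume that $\mathcal{M}$ is a matrix of polynomials in the entries of $uu^*/\|u\|^2$ and $\tau\tau^\mathrm{T}/\|\tau\|^2$, where $\tau$ is the Pl\"ucker vector.
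Then $(\rho,\mathcal{M})$ is injective on $W$ over a neighborhood $\mathcal{N}$ of $\Sigma$.
There are boundedly many choices of $r'$, and so the degree of $\mathcal{M}$ is bounded.

We claim that constant linear changes of coordinates move the graph of $\tau_h$ into $\mathcal{N}$.
By transversality, a generic element of $\mathrm{GL}_{4L}(\R)$ moves $\tau_h(X_a)$ off all opposite Schubert cells of codimension greater than $2b-2a$, for every $a$.
Each point of the graph then has a nonzero coordinate of weight at most $2b$.
Next, replace $u(t)$ by $u(\lambda^2t)$ and scale the $i$th axis of $\R^{4L}$ by $\lambda^i$.
Up to a common factor, this multiplies coordinates of weight $d$ by $\lambda^d$.
As $\lambda\to0$, the graph approaches $\Sigma$ uniformly, which proves the claim.

These changes lift to a constant linear automorphism of the ambient space of $W$.
If we also substitute $\lambda^2t$ in the first $b+1$ entries of $w$, the lift preserves $\ker\rho$.
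After composing $\mathcal{M}$ with these maps, we may thus assume that $(\rho,\mathcal{M})$ is injective over the graph, with $\mathcal{M}$ rational of bounded degree.

\textit{Step 4: The matrices.}
The orthogonal projection $\Pi$ onto $W$ is rational of bounded degree in the same variables.
So is the left inverse $\mathcal{J}^+:=(\Pi\mathcal{J}^\mathrm{T}\mathcal{J}\Pi+I-\Pi)^{-1}\Pi\mathcal{J}^\mathrm{T}$ of $\mathcal{J}|_W$.
For $v\in\R^Y$, put $Ev:=\mathcal{M}\mathcal{J}^+(0,v)$.
If $(0,v)\in\mathcal{J}W$ and $Ev=0$, then $v=0$, because $(\rho,\mathcal{M})$ is injective.
By compactness,
\begin{equation}
\label{eq.gap}
\operatorname{dist}\big((0,v),\mathcal{J}W\big)+\|Ev\|\geq\delta_0\|v\|
\end{equation}
for some $\delta_0>0$ and all unit $u$.
By Lemma~\ref{lem.reach}, the range of the matrix $[\mathcal{J}\Pi~~B]$ contains $0\times\R^Y$.
Lemma~\ref{lem.dini} then gives a matrix $X$, rational of bounded degree, such that $(0,v)-BXv$ is within $\delta_0\|v\|/2$ of $\mathcal{J}W$.
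If $BXv\in\ran A_u$, then $BXv\in\mathcal{J}W$, and so (b) follows from \eqref{eq.gap}.
None of our denominators vanishes, and clearing them gives (a).

Finally, there are $2m-P/L$ inner exponents, and so $F$ has $N-2m+C_0+1$ rows.
Thus $\widetilde{A}_u$ has $N+C_0+2$ rows and $2^{k+2}+2b+2$ columns.
By \eqref{eq.N} the difference is $g+C_0$, whence $b+Y=\rank W+g+C_0$.
Since $E$ has $\rank W+g-b$ rows, this is (c).
\end{proof}

\subsection{Making the equations compute}

To use Theorem~\ref{thm.sections}, we need access to the vector $T(u)^\ell e_0$, whose degree in $u$ is comparable to $M$.
We arrange for this vector to appear among the coefficients of every zero.
The equations (S3) will implement a feedback loop that applies $T(u)$ once on each pass.

\begin{theorem}
\label{thm.compute}
For every $\delta_1>0$, there exist a balanced $\Theta$ and a constant $\varrho\neq0$ such that every common zero of $F$, (S2)--(S4) and (S5b) is a product pair within $\delta_1$ of $Z$, and satisfies
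\begin{equation*}
\big|\varrho^{-1}\pi_{2^i,l}-(T(u)^\ell e_0)_i\,\pi_{0,l}\big|<\delta_1\qquad\forall\,0\leq i<c,\quad0\leq l\leq\mu.
\end{equation*}
\end{theorem}

\begin{proof}
Write $y=\sum_{a<P}t^ay_a(z)$.
Given a Hermitian $P\times P$ matrix $G$ and a real operator $\psi$ from $\R[z]$ to $\R[z,z^{-1}]$, define $(G\otimes\psi)y:=\sum_{a,a'}t^{-a}G_{aa'}\psi y_{a'}$.
Hermitian forms in $u$ give such matrices by padding with zeros.
At a product pair, the $P$-part of $\{G\otimes\psi\}$ is $(u^*Gu)(\xi\,\psi\eta-\eta\,\psi\xi)$.
Moreover, if $[z^l](\xi\,\psi\eta)$ is symmetric in $\xi$ and $\eta$, then $[z^l]\{G\otimes\psi\}$ vanishes on all of $V$.

We use two kinds of operators.
First, write $Q=2^h$.
The $\Psi_{i'}$ with $P\leq2^{i'}<PQ$ are $I\otimes\psi_0,\ldots,I\otimes\psi_{h-1}$, where $\psi_i$ is defined like $\Psi_i$, but in the variable $z$.
Each $\psi_i$ sends $z^l$ to $0$ unless the $i$th binary digit of $l$ is $1$.
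In that case it preserves the valuation $v_2$ of the exponent, and it fixes $z^l$ if $v_2(l)=i$.

Second, let $q'$ divide $Q$, and let $\mathrm{pr}_l$ keep the terms whose exponents are congruent to $l$ modulo $q'$.
For integers $l,l'$ not divisible by $q'$, define the \textit{gate}
\begin{equation*}
[l\to l']_{q'}:=z^{l'-l}(\mathrm{pr}_l+\mathrm{pr}_{-l'}).
\end{equation*}
The second term ensures that the $q'$-part of $\xi\,[l\to l']_{q'}\eta$ is symmetric in $\xi$ and $\eta$.
Both kinds of operator commute with $z^Q$ and annihilate $\R[z^Q]$.

Put $q:=2^{c+1}$ and $l_\nu:=2\mu-2^{c+\nu}$ for $1\leq\nu\leq\mu/Q$.
Since $k$ is large, $c+\mu/Q<h$.
Define
\begin{align*}
\Theta:={}&\sum_{i<h}\lambda_i\,I\otimes\psi_i-\varepsilon_1\sum_{i,i'<c}\lambda_{i'}\,T_{i'i}\otimes[2^i\to2^{i'}-q]_q\\
&+\varepsilon_2\sum_\nu\lambda_{c+\nu}\,I\otimes[l_\nu\to\nu Q+q\ell+1]_Q+\varepsilon_3\,I\otimes\psi_\ast,
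\qquad\mbox{where }\psi_\ast\eta:=\sum_\nu\eta_{\nu Q}z^{l_\nu}.
\end{align*}
Read from right to left, the last three terms copy the coefficients of $\eta$, reassemble them, and run the loop.
Since $l_\nu>2\mu-Q$, all four terms are balanced.
We choose the positive parameters in the order
\begin{equation*}
\lambda_0,\ \ldots,\ \lambda_c,\ \varepsilon_1,\ \lambda_{c+1},\ \ldots,\ \lambda_{h-1},\ \varepsilon_2,\ \varepsilon_3,
\end{equation*}
each sufficiently small in terms of its predecessors.
Divide $[z^l]\{\Theta\}$ by $\lambda_{v_2(l)}$.
The $\psi_i$ with $i<v_2(l)$ do not contribute to this form, nor does the loop when $q\mid l$.
So the rescaled forms are as close as we like to the coefficients of the corresponding $\Lambda_{i'}$.
By Lemma~\ref{lem.clean}(b), every zero is a product pair near $Z$.

Consider such a zero.
Acting on $(\xi,\eta)$ by a matrix of determinant one changes neither the equations nor the $\pi_{l,l'}$, and so we may assume $\xi_0=1$ and $\eta_0=0$.
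These matrices can be taken from a compact set, and all estimates below are uniform over the zeros.
Write $\xi=\xi^\circ+\xi'$ and $\eta=\eta^\circ+\eta'$, where $\xi^\circ$ and $\eta^\circ$ collect the powers of $z^Q$.
By Lemma~\ref{lem.Z}, $\xi'$ and $\eta'$ are small, while $\xi^\circ$ and $\eta^\circ$ are coprime with larger degree $\mu$.
Therefore
\begin{equation*}
(\xi',\eta')\mapsto w:=\xi^\circ\eta'-\eta^\circ\xi'
\end{equation*}
is an isomorphism onto $U:=\operatorname{span}\{z^l:0<l<2\mu,\ Q\nmid l\}$, and it respects residues of exponents modulo $Q$.

Let $\psi$ be the real operator obtained from the first three terms of $\Theta$ by evaluating their matrices at $u$.
Up to terms of order $\|w\|^2$ and $\varepsilon_3\|w\|$, the equations (S3) say that
\begin{equation}
\label{eq.response}
\psi w=-\varepsilon_3\sum_\nu\eta_{\nu Q}z^{l_\nu},
\end{equation}
where monomials outside $U$ are discarded.
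After our rescaling, $\psi$ is close to the identity on $U$, and the quadratic terms remain uniformly controlled.
Since $w$ is small, it follows that $w=O(\varepsilon_3)$, and that $w$ agrees with the solution of \eqref{eq.response} up to $O(\varepsilon_3^2)$.

To solve \eqref{eq.response}, write $w=w'+w''$, where $w''$ collects the powers of $z^q$.
Only the $\varepsilon_2$ term couples these two parts, and so $w'=O(\varepsilon_2\varepsilon_3)$.
Let $o(1)$ denote errors that can be made arbitrarily small by the choice of the parameters after $\varepsilon_1$.
The terms of $w''$ whose exponents have valuation $c+\nu$ add up to $-\varepsilon_3\lambda_{c+\nu}^{-1}(\eta_{\nu Q}z^{l_\nu}+o(1))$.
Passing these through the $\varepsilon_2$ gates and using $\eta_0=0$, we get
\begin{equation*}
\Big(\sum_{i\leq c}\lambda_i\psi_i-\varepsilon_1\sum_{i,i'<c}\lambda_{i'}T_{i'i}(u)[2^i\to2^{i'}-q]_q\Big)w'=\varepsilon_2\varepsilon_3\big(z^{q\ell+1}\eta^\circ+o(1)\big).
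\end{equation*}
The operator on the left is invertible on the monomials of $U$ not divisible by $q$ in exponent, and it preserves the space of polynomials $\sum_{i<c}z^{2^i}v_i(z^q)$.
Indeed, the second term of each gate annihilates this space, because $2^i+2^{i'}\not\equiv0\bmod q$.
The action on the vector $(v_i)$ is $\operatorname{diag}(\lambda_i)(I-\varepsilon_1z^{-q}T(u))$, with negative powers discarded.
Summing the geometric series gives
\begin{equation*}
w'=\frac{\varepsilon_2\varepsilon_3}{\lambda_0}\bigg(\eta^\circ\sum_{d=0}^\ell\varepsilon_1^d\sum_{i<c}(T(u)^de_0)_i\,z^{q(\ell-d)+2^i}+O(\varepsilon_1^{\ell+1})+o(1)\bigg),
\end{equation*}
where the implied constant does not depend on the parameters.
The double sum has degree less than $q(\ell+1)\leq\mu$.
Under our isomorphism, the main term therefore comes entirely from $\xi'$.
Reading off the coefficient of $z^{2^i}$ and putting $\varrho:=-\varepsilon_1^\ell\varepsilon_2\varepsilon_3/\lambda_0$, we find
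\begin{equation*}
\varrho^{-1}(\xi_{2^i},\eta_{2^i})=\big((T(u)^\ell e_0)_i,\,0\big)+O(\varepsilon_1)+o(1).
\end{equation*}
Since $\pi_{2^i,l}=\xi_{2^i}\eta_l-\eta_{2^i}\xi_l$ and $\pi_{0,l}=\eta_l$, the result follows.
\end{proof}

\subsection{Removing the last zeros}

It remains to turn polynomial conditions into linear ones by introducing a variable for each monomial, a device that goes back to Higman~\cite{Higman}.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\theta_1,\theta_2,\ldots$ be the variables in Theorem~\ref{thm.sections}(a), and let $Y$ be the number of columns of $E$.
Write $X=\sum_\nu\theta^\nu X_\nu$ and $E=\sum_\nu\theta^\nu E_\nu$, where $\nu$ runs over all multi-indices up to a bounded degree.
Choose the bounded integer $C$ so that $f\in\R^C$ has room for disjoint subvectors $f^\nu\in\R^Y$, one for each $\nu$.
Consider the following linear conditions on $f$:
\begin{itemize}
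\item[(i)] $f^\nu=\theta_if^{\nu'}$ for each $\nu\neq0$, using one chosen factorization $\theta^\nu=\theta_i\theta^{\nu'}$;
\item[(ii)] $\sum_\nu E_\nu f^\nu=0$, and the coordinates of $f$ outside the $f^\nu$ vanish;
\item[(iii)] $B(u)\sum_\nu X_\nu f^\nu\in\ran A_u$.
\end{itemize}
Condition (i) gives $f^\nu=\theta^\nu f^0$, and so by Theorem~\ref{thm.sections}(b), the three conditions together force $f=0$.
The rank of $A_u$ is constant, and by Lemma~\ref{lem.Z}, $f$ stays away from $0$ on product pairs near $Z$.
By compactness, there is a $\delta_2>0$ such that no product pair near $Z$ satisfies (i)--(iii) to within $\delta_2$.
Take $\Theta$ from Theorem~\ref{thm.compute}, with $\delta_1$ sufficiently small in terms of $\delta_2$.

Let $x_{(l)}\in\C^{b+1}$ list the coefficients of $t^{Pl},\ldots,t^{Pl+b}$ in $x$.
For a Hermitian matrix $G$ and $l<Q$, the form $\Re(x_{(l)}^*Gy_{(l')}-y_{(l)}^*Gx_{(l')})$ is short, and its value at a product pair is $(u^*Gu)\pi_{l,l'}$.
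Taking $l=0$, we can express any coordinate of $f$ times any Hermitian form in $u$, including $\|u\|^2=1$, as a short form.
Taking $l=2^i$ and $G=\varrho^{-1}I$, we can do the same for its product with $(T(u)^\ell e_0)_i$, up to an error of $\delta_1$.
By Theorem~\ref{thm.sections}(c), conditions (i) and (ii) comprise $C-C_0$ equations.
We take the corresponding short forms to complete (S5).

Next, we perturb $F$.
We may add any short form to a form in (S5a).
Also, the choice $\chi y=\omega t^d[t^{Pl+a}]y$ changes (S1) by $\{\chi\}$ modulo $t^N$, and at a product pair this equals
\begin{equation*}
\Re\big(\omega u_at^d\,\overline{u}(t)\big)\,(\pi_{0,l}+\pi_{1,l}z)\bmod t^N,
\end{equation*}
since $N-N_0<2P$.
Here $\pi_{1,l}$ vanishes on $Z$.
Combining such changes, we obtain a system $\dot F$ whose value at any product pair sufficiently near $Z$ is within $\delta_2/2$ of $B(u)\sum_\nu X_\nu f^\nu$.
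By Lemma~\ref{lem.family}, our full system remains $N$-realizable when $F$ is replaced by $F+\delta\dot F$, for every $\delta$.

Suppose this system had a zero $q_\delta$ for every $\delta>0$.
A subsequence converges as $\delta\to0$ to a zero $q_0$ of the unperturbed system.
By Theorem~\ref{thm.compute} and our choice of (S5), $q_0$ is a product pair near $Z$ that satisfies (i) and (ii) to within $\delta_2$.
Furthermore, $F(q_\delta)/\delta\to-\dot F(q_0)$, and so Lemma~\ref{lem.clean}(c) shows that $q_0$ also satisfies (iii) to within $\delta_2$.
This is a contradiction.
Hence some $N$-realizable system has no zero, and Lemma~\ref{lem.realizable}(a) gives $N^*(M)\leq N=4M-5-2D$, as claimed.
\end{proof}

\section*{Appendix}

Here we prove Lemma~\ref{lem.filtration}.
Homology is taken mod $2$, and $\mathsf{H}$ is the corresponding Eilenberg--Mac~Lane spectrum.
A \textit{tower} is a diagram of spectra $T_0\leftarrow T_1\leftarrow\cdots$, and we write $\gr^sT=T_s/T_{s+1}$.
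Towers have the usual convolution product $(T\otimes T')_s=\operatorname{hocolim}_{a+a'\geq s}T_a\wedge T'_{a'}$, whose unit is $\mathbf{1}=(S^0\leftarrow0\leftarrow\cdots)$, and $\gr$ is multiplicative.
Let $S$ be the Adams tower, in which $S_0=S^0$ and $S_{s+1}$ is the fiber of $S_s\to\mathsf{H}\wedge S_s=\gr^sS$.
A map into $\gr^sS$ is null if and only if it is zero in homology.

\begin{lemma}
\label{lem.pairing}
There is a map of towers $\mathsf{m}\colon S\otimes S\to S$ that is the identity at index $0$ and whose restrictions to $\mathbf{1}\otimes S$ and $S\otimes\mathbf{1}$ agree.
\end{lemma}

\begin{proof}
This is the standard multiplicativity of the Adams tower, but we include an argument.
Form a tower $J$ from $S\otimes S$ by identifying the two copies of $S$ relative to $\mathbf{1}$.
We have $\mathsf{H}\wedge S\simeq(\mathsf{H}\wedge\mathbf{1})\vee T$, where $T$ is a sum of towers of $\mathsf{H}$-modules, each consisting of a single suspension of $\mathsf{H}$ at one positive index.
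Hence $\mathsf{H}\wedge J\simeq(\mathsf{H}\wedge S)\vee(T\otimes_\mathsf{H}T)$.
Up to suspension, the product of summands at indices $a$ and $a'$ consists of $\mathsf{H}$ at index $a+a'$ and $\Sigma\mathsf{H}$ at index $a+a'-1$.
So every map $J_{s+1}\to J_s$ is zero in homology, and the identity of $J_0=S^0$ lifts inductively to a map $J\to S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.filtration}]
The space $X=\CP^b\times\CP^b$ has one cell $(i,j)$ for each $0\leq i,j\leq b$.
Give this cell the weight
\begin{equation*}
w_K(i,j):=\min\Big\{v_2\tbinom{K}{i'}:0\leq i'\leq i,\ 0\leq K-i'\leq j\Big\},
\end{equation*}
which is infinite if $i+j<K$.
The cells of weight at least $s$ form a subcomplex, and we let $Y^K_s$ be the Thom spectrum of $-K\mathcal{L}$ over it.
We claim that $e(K\mathcal{L})$ lifts to a map of towers $Y^K\to S$.
This implies the lemma, whose hypothesis says that $Y_s^K=Y_0^K$.
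The claim holds for $K=1$, since $Y_s^1=S^{-2}$ for $s\geq1$.

Suppose the claim holds for $K$ and $K'$.
Let $w(i,j)$ be the minimum of $w_K(i_1,j_1)+w_{K'}(i_2,j_2)$ over all splittings $(i,j)=(i_1,j_1)+(i_2,j_2)$, and let $B_s$ be the Thom spectrum of $-(K+K')\mathcal{L}$ over the subcomplex $\{w\geq s\}$.
Cellular approximations to the diagonals of the two factors of $X$ give a map of towers
\begin{equation}
\label{eq.product}
B\longrightarrow Y^K\otimes Y^{K'}\longrightarrow S\otimes S\xrightarrow{\ \mathsf{m}\ }S
\end{equation}
that lifts $e((K+K')\mathcal{L})$.
Recall that $v_2\binom{i+j}{i}=\alpha(i)+\alpha(j)-\alpha(i+j)$ and that $\alpha$ is subadditive.
If $K$ and $K'$ have disjoint binary digits, it follows that $w_{K+K'}\leq w$, and then \eqref{eq.product} restricts to $Y^{K+K'}$.
It therefore remains to pass from $K$ to $2K$ when $K$ is a power of two.

Take $K'=K=2^d$, so that $v_2\binom{K}{i}=d-\min\{d,v_2(i)\}$.
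If a cell splits into cells of weights $a$ and $a'$, this formula gives $w_{2K}\leq\max\{a,a'\}+1$.
Vandermonde's identity gives $w\leq w_{2K}$.
Hence $B_{s+1}\subseteq Y^{2K}_{s+1}\subseteq B_s$.
We will show that the map
\begin{equation}
\label{eq.obstruction}
Y^{2K}_{s+1}/B_{s+1}\longrightarrow\gr^sB\longrightarrow\gr^sS
\end{equation}
is null for each $s$.
A nullhomotopy extends $B_{s+1}\to S_{s+1}$ over $Y_{s+1}^{2K}$, compatibly with $B_s\to S_s$, and these extensions make up the desired map of towers.

It suffices to evaluate \eqref{eq.obstruction} on the homology class of a cell with $w=s$ and $w_{2K}=s+1$.
The result is a sum over the splittings of this cell whose weights satisfy $a+a'=s$.
If $s=0$, the sum is the value on our cell of the mod $2$ Euler class $(x_1+x_2)^{2K}=x_1^{2K}+x_2^{2K}$, where $x_1,x_2$ generate the cohomology of $X$.
This value is zero, since the cell has positive weight.
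If $s>0$, the inequality $s+1\leq\max\{a,a'\}+1$ forces $\{a,a'\}=\{0,s\}$, and so the splittings come in pairs that differ by interchanging the two cells.
The class of a cell of weight $0$ lifts to $H_*Y_0^K$, and so its image in $H_*\gr^0S$ comes from $H_*S^0$.
By Lemma~\ref{lem.pairing}, multiplying by this image on the left or on the right gives the same result.
Thus the two splittings in each pair cancel mod $2$.
\end{proof}

\end{document}
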